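\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmunnumbered}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\ur}{\underline r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Maximal averages over minimal surfaces and sums of curves]
{Sharp maximal estimates for averages over minimal surfaces and sums of curves}
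\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Fourier decay of order $\rho\le 1/2$ implies $L^p$ boundedness of the maximal operator for $p>1/\rho$, for minimal surfaces and for sums of curves, in every dimension and codimension. In particular, the maximal operator for a nondegenerate holomorphic curve in $\C^m$, $m\ge4$, is bounded exactly when $p>m/2$. The proof rests on a Nikodym type inequality, obtained by iterating weighted decoupling estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a smooth, compactly supported, nonnegative density on a submanifold of $\R^n$. We study the operators
\[
A_tf(x)=\int f(x-ty)\,d\mu(y),\qquad Mf(x)=\sup_{t>0}|A_tf(x)|,
\]
under the assumption
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\le C|\xi|^{-\rho}.
\end{equation}
If $\rho>1/2$, then $M$ is bounded on $L^p$ for $p>1+1/(2\rho)$, by a theorem of Rubio de Francia \cite{RdF}. For $\rho\le1/2$ the $L^2$ method gives nothing. Stein (for $\rho=1/2$) and Iosevich and Sawyer \cite{IS} conjectured that for hypersurfaces \eqref{decay} then implies boundedness for $p>1/\rho$. This was proved for $n=2$ by Iosevich \cite{I}, for $n=3$ by Ikromov, Kempe and M\"uller \cite{IKM}, and for $\rho=1/2$ by S.~Oh \cite{Oh}.

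The same question can be asked in any codimension. A nondegenerate curve in $\R^n$ has $\rho=1/n$. Boundedness for $p>n$ is due to Bourgain \cite{B} for $n=2$, to Ko, Lee and Oh \cite{KLO} and Beltran, Guo, Hickman and Seeger \cite{BGHS} for $n=3$, and to Gan, Maldague and Oh \cite{GMO} for $n=4$. Gan, Oh and Shin \cite{GOS} recently proved it for all $n$.

Much less is known when both the dimension and the codimension exceed one. Ham and Ko \cite{HK} obtained sharp results for certain submanifolds of half the ambient dimension, including holomorphic curves in $\C^2$; in their cases $\rho\ge1/2$. For slower decay one can foliate the manifold by curves and apply Minkowski's inequality. This uses the decay in only one variable, and in general it misses the exponent $1/\rho$. Here we reach $1/\rho$ for a class of manifolds of arbitrary dimension and codimension in which several variables contribute to the decay.

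\subsection*{Statement of the main results}
For $l=1,\dots,k$ let $\F_l$ be $\R$ or $\C$, let $d_l=\dim_\R\F_l$, and let $U_l\subset\F_l$ be open. Let $\Phi_l:U_l\to\F_l^n$ be smooth if $\F_l=\R$ and holomorphic if $\F_l=\C$. On $U=U_1\times\dots\times U_k\subset\R^d$, $d=\sum d_l$, put
\begin{equation}\label{Gamma}
\Gamma(w)=\sum_{l=1}^k\re\Phi_l(w_l).
\end{equation}
Given $\psi\in C_c^\infty(U)$ with $\psi\ge0$, let $\mu$ be the image of $\psi(w)\,dw$ under $\Gamma$. Every minimal surface in $\R^n$ is locally of this form, with one complex variable. With real variables we obtain the manifolds of translation type $\gamma_1(s_1)+\dots+\gamma_k(s_k)$. We do not require $\Gamma$ to be an immersion.

\begin{thm}\label{main}
Let $\Gamma$ be as in \eqref{Gamma}, and suppose that \eqref{decay} holds with $0<\rho\le1/2$. Then $M$ is bounded on $L^p(\R^n)$ for $1/\rho<p\le\infty$.
\end{thm}

There is also a version in terms of orders of contact. For $\xi\in S^{n-1}$ let $j_l(w,\xi)$ be the least $j\ge1$ with $\xi\cdot\Phi_l^{(j)}(w_l)\ne0$, or $\infty$ if there is none. Define
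\begin{equation}\label{height}
h_\psi=\sup_{w\in\supp\psi,\ \xi\in S^{n-1}}\Big(\sum_{l=1}^k\frac{d_l}{j_l(w,\xi)}\Big)^{-1}.
\end{equation}

\begin{thm}\label{contact}
Suppose $h_\psi<\infty$. Then $M$ is bounded on $L^p(\R^n)$ for $p>\max\{2,h_\psi\}$.

Suppose in addition that $h_\psi\ge2$, and that the supremum is attained at a pair $(w,\xi)$ with $\psi(w)>0$, $\xi\cdot\Gamma(w)\ne0$ and all $j_l(w,\xi)$ finite. Then $M$ is unbounded on $L^p(\R^n)$ for $p\le h_\psi$.
\end{thm}

Examples are given in \S\ref{examples}. The case of one real variable recovers the theorem of \cite{GOS}. The case of $n-1$ real variables gives the Stein--Iosevich--Sawyer conjecture for hypersurfaces of translation type. We do not prove the conjecture for general hypersurfaces; see \S\ref{remarks}.

Both theorems follow by interpolation between an $L^2$ bound and a Nikodym type inequality on $L^{1+1/\rho}$, Theorem \ref{nik}. Its proof uses several known ideas. We apply decoupling in short steps, in each of which the frequencies are close to a model curve; this iteration goes back to Pramanik and Seeger \cite{PS}. We carry weights through the iteration. This is a form of the refined decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW}; see \cite{CLPY} for other weighted formulations.

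The closest earlier argument is that of \cite{GOS}, where refined decoupling is combined with a Kakeya type bound for the overlap of planks. That bound is proved by the high--low method and induction over integer exponents; see also the work \cite{GGW} on restricted projections. In our argument the overlap is controlled by the Nikodym operator itself, so that the estimate improves itself. This works for any real exponent, and it needs no square function estimate for cones.

\medskip
\noindent{\it Notation.} We write $A\lc B$ for $A\le CB$, where $C$ may depend on $\Gamma$, $\psi$, the exponents and a small parameter $\eps$, but not on the frequency $\la$. We write $A\lessapprox B$ for $A\lc\la^{C_0\eps}B$, where $C_0$ is independent of $\eps$. The \emph{spectrum} of a function is the support of its Fourier transform.

\section{Sublevel sets}\label{sublevel}

A \emph{box} is a product $P=\prod_lP_l$ of closed balls $P_l\subset\F_l$. We write $\osc_Pg=\sup_{w,w'\in P}|g(w)-g(w')|$. We say that condition $(B_h)$ holds if there is $r_*>0$ such that
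\begin{equation}\label{box}
\int_P\psi\,dw\lc\Big(\frac{\osc_P(\xi\cdot\Gamma)}{|\xi|}\Big)^{1/h}
\end{equation}
for all $\xi\neq0$ and all boxes which meet $\supp\psi$ and have radii at most $r_*$. We take $r_*$ so small that these boxes lie in a compact subset of $U$.

\begin{lemma}\label{boxlemma}
(i) If $\mu$ is dominated by a finite positive measure satisfying \eqref{decay} with $0<\rho<1$, then $(B_{1/\rho})$ holds.

(ii) If $h_\psi\le h<\infty$, then $(B_h)$ holds.
\end{lemma}

\begin{proof}
(i) Let $\nu$ be the dominating measure. Choose a Schwartz function $g\ge\mathbf 1_{[-1,1]}$ with spectrum in $[-1,1]$. For all $c\in\R$,
\[
\mu\{y:|\xi\cdot y-c|\le1\}\le\int g(\xi\cdot y-c)\,d\nu(y)\lc\int_{-1}^1|\widehat\nu(s\xi)|\,ds\lc|\xi|^{-\rho}.
\]
Rescaling $\xi$ gives \eqref{box}.

(ii) By compactness we may take $\xi\in S^{n-1}$ and $P$ close to a fixed pair $(w^\circ,\xi^\circ)$. Let $j_l=j_l(w^\circ,\xi^\circ)$, and let $r_l$ be the radius of $P_l$. If $j_l<\infty$, then $|\xi\cdot\Phi_l^{(j_l)}|\gtrsim1$ on $P_l$, and so
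\[
r_l^{j_l}\lc\osc_{P_l}\re(\xi\cdot\Phi_l)\le\osc_P(\xi\cdot\Gamma)\lc1.
\]
Here the first inequality follows from divided differences if $\F_l=\R$, and from the Fourier coefficients of $\re(\xi\cdot\Phi_l)$ on $\partial P_l$ if $\F_l=\C$. Since $\sum d_l/j_l\ge1/h$, we get $|P|\lc\osc_P(\xi\cdot\Gamma)^{1/h}$.
\end{proof}

The positive assertions in Theorems \ref{main} and \ref{contact} are therefore consequences of the following result.

\begin{thm}\label{general}
Let $2\le h<\infty$ and assume $(B_h)$. Then $M$ is bounded on $L^p(\R^n)$ for $h<p\le\infty$.
\end{thm}

\begin{proof}[Proof of the negative assertion in Theorem \ref{contact}]
We use the standard example, cf.\ \cite{IS}. Let $(w^\circ,\xi)$ be the given pair, $c=\xi\cdot\Gamma(w^\circ)$ and $h=h_\psi$. Let $G$ be an even positive function, nonincreasing on $(0,\infty)$, with $G(s)=|s|^{-1/h}/\log(1/|s|)$ near $0$. Put $f(y)=G(\xi\cdot y)\mathbf 1_{\{|y|\le C\}}$ with $C$ large. Then $f\in L^p$ for $p\le h$.

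For $x$ near $\frac32\Gamma(w^\circ)$ take $t=\xi\cdot x/c$. For $w$ near $w^\circ$ we have
\[
|\xi\cdot(x-t\Gamma(w))|\lc N(w):=\sum_l|w_l-w_l^\circ|^{j_l}.
\]
The set where $2^{-i-1}<N(w)\le2^{-i}$ has measure comparable to $2^{-i/h}$. Hence $A_tf(x)\gtrsim\sum_{i\gg1}i^{-1}=\infty$. Truncating $f$ shows that $M$ is unbounded.
\end{proof}

\section{Some examples}\label{examples}

We call a real or holomorphic curve $\Phi$ in $\F^m$ \emph{nondegenerate} if $\Phi',\dots,\Phi^{(m)}$ are linearly independent at every point. For such a curve, every open set of parameters contains a point $u$ for which there is $\zeta\in\F^m$ with
\begin{equation}\label{osculating}
\zeta\cdot\Phi(u)=1,\qquad \zeta\cdot\Phi'(u)=\dots=\zeta\cdot\Phi^{(m-1)}(u)=0.
\end{equation}
Indeed, otherwise $\Phi=\sum_{i=1}^{m-1}a_i\Phi^{(i)}$ on that set, with smooth or holomorphic coefficients. Differentiating and comparing the coefficients of $\Phi^{(m)},\dots,\Phi''$ gives $a_{m-1}=\dots=a_1=0$. Then $\Phi=0$, a contradiction.

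\subsection{\it Holomorphic curves}
A holomorphic curve $\Phi$ in $\C^m=\R^{2m}$ is the real part of $(\Phi,-i\Phi)$. The real linear functionals on $\C^m$ are the maps $y\mapsto\re(\zeta\cdot y)$. If $\Phi$ is nondegenerate, then $j_1\le m$, and \eqref{osculating} shows that Theorem \ref{contact} applies with $h_\psi=m/2$.

\begin{corollary}
Let $\Phi$ be a nondegenerate holomorphic curve in $\C^m$, $m\ge4$, for instance $(w,w^2,\dots,w^m)$. Let $\psi\ge0$ be a nonzero smooth cutoff. Then
\[
f\mapsto\sup_{t>0}\Big|\int_\C f(x-t\Phi(w))\psi(w)\,dw\Big|
\]
is bounded on $L^p(\R^{2m})$ if and only if $p>m/2$.
\end{corollary}

Every real curve on this surface through a point as in \eqref{osculating} has contact of order at least $m$ with a hyperplane missing the origin. So the maximal operators of these real curves are unbounded for $p\le m$.

\subsection{\it Minimal surfaces}
In isothermal coordinates a minimal surface is parametrized by a harmonic map, which is locally the real part of a holomorphic one. The number $j_1(w,\xi)$ is the order of contact with the hyperplane through $\Gamma(w)$ normal to $\xi$. A partition of unity, Lemma \ref{boxlemma} and Theorem \ref{general} give the following.

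\begin{corollary}
Let $\mu$ be a smooth, compactly supported, nonnegative density on an immersed minimal surface in $\R^n$. If \eqref{decay} holds with $\rho\le1/2$, then $M$ is bounded on $L^p$ for $p>1/\rho$. If all hyperplanes have contact of order at most $N$ with the surface on $\supp\mu$, then $M$ is bounded for $p>\max\{2,N/2\}$.
\end{corollary}

For $N\ge4$ the last range is sharp as soon as contact of order $N$ occurs with a hyperplane missing the origin, at a point where the density is positive.

\subsection{\it Convolution powers}
Let $\nu\neq 0$ be a smooth, compactly supported, nonnegative density on a nondegenerate curve in $\R^n$. Let $\mu=\nu*\dots*\nu$, with $k\le n/2$ factors. All $j_l$ are at most $n$, and \eqref{osculating} gives equality at a point $w=(u,\dots,u)$. Thus $M$ is bounded on $L^p$ if and only if $p>n/k$.

\section{Basic decompositions}\label{basic}

From now on we assume $(B_h)$ with $h\ge2$, and we put $q=h+1$. For a family $\mathbf f=(f_w)_{w\in U}$ of functions on $\R^n$ let
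\[
\cN\mathbf f(x)=\sup_{1\le t\le2}\Big|\int f_w(x-t\Gamma(w))\psi(w)\,dw\Big|,\qquad
\|\mathbf f\|^q=\int\|f_w\|_q^q\,\psi(w)\,dw.
\]
The main estimate is the following.

\begin{thm}\label{nik}
Let $\la\ge2$, and suppose that every $f_w$ has spectrum in $\{|\xi|\le\la\}$. Then $\|\cN\mathbf f\|_q\le C_\eps\la^\eps\|\mathbf f\|$ for every $\eps>0$.
\end{thm}

It is proved in \S\S\ref{model}--\ref{iteration}. In this section we deduce Theorem \ref{general} from it.

Fix a small $\eps>0$. We may assume that $\la$ is large, depending on $\eps$. Throughout the paper we set
\begin{equation}\label{param}
r_0=\la^{-\eps},\qquad J=\lceil(2n+2)/\eps\rceil,\qquad
c_{l,i}(u,\xi)=\frac{\xi\cdot\Phi_l^{(i)}(u)}{i!}.
\end{equation}
For $|\xi|\lc\la$, $|u-u'|\lc r\le r_0$ and $0\le i\le J$, Taylor's formula gives
\begin{equation}\label{taylor}
r^ic_{l,i}(u',\xi)=r^i\sum_{i'=i}^J\binom{i'}{i}c_{l,i'}(u,\xi)(u'-u)^{i'-i}+O(\la^{-1}).
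\end{equation}
The function $c_{l,i}$ is real linear in $\xi$. So for $\beta\in C_c^\infty(\F_l)$ the multiplier $\beta(c_{l,i}(u,\xi))$ is the Fourier transform of a measure of mass $\lc\|\widehat\beta\|_1$. This bound does not change if $\beta$ is translated or dilated.

\subsection{\it Localization to the stationary set}

\begin{lemma}\label{stationary}
There is a multiplier $m(w,\xi)$, defined for $w\in\supp\psi$ and $\la/2\le|\xi|\le2\la$, with the following properties.

(i) $m(w,\cdot)$ is the restriction of the Fourier transform of a measure of mass $\lessapprox1$.

(ii) $\int_{\{w:\,m(w,\xi)\ne0\}}\psi\,dw\lessapprox\la^{-1/h}$.

(iii) For $1\le t\le2$ and all $N$, the integral $\int e^{-it\xi\cdot\Gamma(w)}(1-m(w,\xi))\psi(w)\,dw$ and its $t$-derivative are $O(\la^{-N})$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ for $|z|\le1$ and supported where $|z|\le2$. Fix $l$ and write $c_i=c_{l,i}(u,\xi)$. Let $r$ run over the numbers $2^{-\nu}r_0\ge\la^{-1}$, $\nu\ge0$. Put
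\[
\alpha_r=\prod_{i=2}^J\chi(r^ic_i),\qquad
\tilde\alpha_{r_0}=\alpha_{r_0},\qquad
\tilde\alpha_r=\alpha_r-\alpha_{2r}\quad(r<r_0).
\]
Then $\sum_r\tilde\alpha_r=1$. On the support of $\tilde\alpha_r$ we have $|c_i|\lc r^{-i}$ for all $i\ge2$; for $i>J$ this holds because $\la\le r_0^{-J}$. Define
\[
m_l(u,\xi)=\sum_r\tilde\alpha_r\,\chi(\la^{-\eps}rc_1),\qquad
m(w,\xi)=\prod_lm_l(w_l,\xi).
\]
Property (i) follows from the remark preceding the lemma.

For (iii) write $1-m=\sum_l(1-m_l)\prod_{l'<l}m_{l'}$, and integrate the $l$-th term in $u=w_l$ first. Consider the amplitude $\tilde\alpha_r(1-\chi(\la^{-\eps}rc_1))\psi$ in the variable $u/r$. Its derivatives are $O(1)$. On its support the phase has gradient $\gtrsim\la^\eps$, and all higher derivatives of the phase are $O(1)$. So each integration by parts gains $\la^{-\eps}$. The $t$-derivative only adds a factor $\xi\cdot\Gamma(w)$ to the amplitude.

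For (ii) fix $\xi$. Let $S_r$ be the set of $u$ in the $l$-th projection of $\supp\psi$ at which $\tilde\alpha_r\chi(\la^{-\eps}rc_1)\ne0$. We claim that $S_r$ is covered by $\lessapprox1$ balls of radius $r$ centered in $S_r$. This is clear for $r=r_0$.

Let $r<r_0$. At each $u\in S_r$ we have $|c_1|\le2\la^\eps/r$, and $|c_i|>(2r)^{-i}$ for some $i\in[2,J]$. Restrict $u$ to one of $\lessapprox1$ balls of radius $r_0$. Let $T$ be the Taylor polynomial of degree $J$ of $\xi\cdot\Phi_l$ at its center. By \eqref{taylor}, $|T'(u)|\lc\la^\eps/r$ and $|T^{(i)}(u)|\gtrsim r^{-i}$. If $\Delta$ is the distance from $u$ to the complex zeros of $T'$, then factoring $T'$ gives $|T^{(i)}(u)|\lc|T'(u)|\Delta^{1-i}$. Hence $\Delta\lc\la^\eps r$, which proves the claim.

On each of the covering balls, $\xi\cdot\Phi_l$ has oscillation $\lc\la^\eps$, by \eqref{taylor}. So the set in (ii) is covered by $\lessapprox1$ boxes on which $\xi\cdot\Gamma$ has oscillation $\lc\la^\eps$. Now apply \eqref{box}.
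\end{proof}

\subsection{\it Proof that Theorem \ref{nik} implies Theorem \ref{general}}
Let $P_\la$ be a Littlewood--Paley operator for the annulus $\la/2\le|\xi|\le2\la$, and let $M_0f=\sup_{1\le t\le2}|A_tf|$. Put $f_w=m(w,D)P_\la f$ and
\[
A_tP_\la f=\int f_w(\cdot-t\Gamma(w))\psi(w)\,dw+E_tf.
\]
We use the inequality $\sup_{[1,2]}|G|^2\lc\int_1^2(|G|^2+|G||G'|)\,dt$ and Plancherel's theorem. By (iii), the operator $\sup_t|E_tf|$ has norm $O(\la^{-N})$ on $L^2$. By (i) it has norm $\lessapprox1$ on $L^\infty$. It is therefore negligible on $L^2$ and on $L^q$.

By (i) and (ii), the multiplier of the main term is $\lessapprox\la^{-1/h}$, and its $t$-derivative is $\lessapprox\la^{1-1/h}$. Hence
\begin{equation}\label{L2}
\|M_0P_\la f\|_2\lessapprox\la^{\frac12-\frac1h}\|f\|_2.
\end{equation}
The same two properties give
\[
\int\|f_w\|_2^2\,\psi\,dw\lessapprox\la^{-1/h}\|f\|_2^2,\qquad
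\sup_w\|f_w\|_\infty\lessapprox\|f\|_\infty.
\]
By interpolation $\|\mathbf f\|^q\lessapprox\la^{-1/h}\|f\|_q^q$. Theorem \ref{nik} now yields
\begin{equation}\label{Lq}
\|M_0P_\la f\|_{h+1}\lessapprox\la^{-\frac1{h(h+1)}}\|f\|_{h+1}.
\end{equation}

With $\vartheta=\frac2{h(h-1)}$ we have
\[
\frac1h=\frac\vartheta2+\frac{1-\vartheta}{h+1},\qquad
\vartheta\Big(\frac12-\frac1h\Big)=\frac{1-\vartheta}{h(h+1)}.
\]
So $M_0P_\la$ has norm $\lessapprox1$ on $L^h$. Interpolate this bound with \eqref{Lq}, and \eqref{Lq} with the trivial bound on $L^\infty$. Taking $\eps$ small, we find that for each $p\in(h,\infty)$ the norm on $L^p$ is $O(\la^{-\sigma})$ for some $\sigma>0$.

It remains to pass to all $t>0$. For $2^j\le t\le2^{j+1}$, the frequencies $\lc2^{-j}$ are controlled by the Hardy--Littlewood maximal function. By scaling, the remaining frequencies contribute to $\|Mf\|_p$ at most a constant times
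\[
\sum_{i\ge1}2^{-i\sigma}\Big(\sum_{j\in\mathbb Z}\|\tilde P_{2^{i-j}}f\|_p^p\Big)^{1/p}\lc\|f\|_p.
\]
Here $\tilde P_\la$ is a fattened Littlewood--Paley operator, and the last inequality holds since $p\ge2$. \qed

\section{Decoupling for the model curves}\label{model}

Let $\F$ be $\R$ or $\C$, and let $g\ge1$. Denote by $\cP_g$ the affine space of monic polynomials of degree $g$ in a variable $u$, with coefficients in $\F$. In the coordinates given by the coefficients, the curve $z\mapsto(u-z)^g$ is the moment curve, up to a diagonal map. For a constant $C_1\ge1$ let
\[
\cU(z,\delta)=\{P\in\cP_g:|P^{(i)}(z)|\le C_1\delta^{g-i},\ 0\le i<g\}.
\]
These are the usual anisotropic neighborhoods of pieces of length $\delta$ of that curve. In what follows $Z$ is a $\delta$-separated subset of $\{z\in\F:|z|\le1\}$. We use the theorem of Bourgain, Demeter and Guth in the following form.

\begin{thmunnumbered}[\cite{BDG}, see also \cite{GLYZ}]
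Let $\F=\R$ and $p=g(g+1)$. If $F_z$ has spectrum in $\cU(z,\delta)$ for $z\in Z$, then
\begin{equation}\label{BDG}
\Big\|\sum_{z\in Z}F_z\Big\|_p\le C(g,C_1,\eps)\,\delta^{-\eps}\Big(\sum_{z\in Z}\|F_z\|_p^2\Big)^{1/2}.
\end{equation}
\end{thmunnumbered}

For $\F=\C$ we need \eqref{BDG} only with $p=2g$. This is weaker than the decoupling theorem of Schippa \cite{Sch}. We include the short proof, which uses the biorthogonality argument of \cite{GGPRY}.

\begin{lemma}\label{complex}
For $\F=\C$, inequality \eqref{BDG} holds with $p=2g$.
\end{lemma}

\begin{proof}
Let $D(\delta)$ be the best constant in place of $C\delta^{-\eps}$. Let $H$ be large and $\delta\le H^{-g}$. Group the points of $Z$ into squares $S$ of side $1/H$, and let $F_S$ be the corresponding sums. The spectrum of $F_S$ lies within $O(H^{-g})$ of $\{(u-z)^g:z\in S\}$.

Suppose that $F_{S_1}\cdots F_{S_g}$ and $F_{S_1'}\cdots F_{S_g'}$ are not orthogonal. Then there are $z_i\in S_i$ and $z_i'\in S_i'$ whose power sums of degrees $1,\dots,g$ agree up to $O(H^{-g})$. By Newton's identities, the coefficients of $\prod(u-z_i)$ and $\prod(u-z_i')$ agree up to $O(H^{-g})$. By Ostrowski's theorem \cite[\S1.3]{RS}, the roots can then be matched so that they differ by $O(1/H)$. So each product is orthogonal to all but $O(1)$ of the others. With H\"older's inequality this gives
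\[
\Big\|\sum_SF_S\Big\|_{2g}^{2g}\lc\sum_{S_1,\dots,S_g}\|F_{S_1}\cdots F_{S_g}\|_2^2\le\Big(\sum_S\|F_S\|_{2g}^2\Big)^g.
\]

Let $z_S$ be the center of $S$. The affine map $P\mapsto H^gP(z_S+u/H)$ takes $\cU(z,\delta)$ to $\cU(H(z-z_S),H\delta)$. Hence $D(\delta)\le CD(H\delta)$ for $\delta\le H^{-g}$, with $C$ independent of $H$. Also $D(\delta)\le C_H$ for $\delta>H^{-g}$. Choose $H$ with $C\le H^\eps$ and iterate.
\end{proof}

\begin{lemma}\label{modeldec}
Put $G=g(g+1)/2$ and $e=1$ if $\F=\R$, and put $G=g$ and $e=2$ if $\F=\C$. Let $\Lambda:\R^{n+1}\to\cP_g$ be a real affine map. If $F_z\in L^{2h}(\R^{n+1})$ has compact spectrum contained in $\Lambda^{-1}\cU(z,\delta)$ for $z\in Z$, then
\[
\Big\|\sum_zF_z\Big\|_{2h}^{2h}\lc\delta^{-\eps}\,\delta^{-e(h-\min\{h,G\})}\Big(\sum_z\|F_z\|_{2h}^2\Big)^h.
\]
The constant does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
First consider functions with frequency space $\cP_g\cong\R^{eg}$. Let $\chi_z$ be a bump function adapted to $\cU(z,\delta)$ and equal to $1$ on it. Consider the operator $(F_z)\mapsto\sum\chi_z(D)F_z$ from $\ell^2(L^p)$ to $L^p$.

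For $p=2$ its norm is $O(1)$, because the coefficient of $u^{g-1}$ determines $z$ up to $O(\delta)$. For $p=2G$ the norm is $O(\delta^{-\eps})$, by \eqref{BDG} and Lemma \ref{complex}. For $p=\infty$ it is $O(\delta^{-e/2})$. Interpolation gives the assertion in this case.

In general write $\Lambda\zeta=L\zeta+\zeta_0$ with $L$ linear. Fix a Schwartz function $\varphi\neq0$ on $\R^{eg}$ with spectrum in the ball of radius $\delta^g$. For each $x\in\R^{n+1}$ apply the first case, with a larger $C_1$, to the functions
\[
y\mapsto e^{iy\cdot\zeta_0}\varphi(y)F_z(x+L^{\intercal}y).
\]
Then integrate in $x$ and use Minkowski's inequality.
\end{proof}

\section{The decoupling step}\label{step}

We begin the proof of Theorem \ref{nik}. In addition to \eqref{param} we set
\[
K=\lceil\la^{\eps/J^4}\rceil,\qquad E=K^J.
\]
Thus $K^{CJ^4}\lessapprox1$ whenever $C$ is independent of $\eps$.

\subsection{\it Freezing the Taylor coefficients}\label{freezing}
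Since $f_w$ has spectrum in $\{|\xi|\le\la\}$ and $\Gamma$ is bounded on $\supp\psi$, we have
\begin{equation}\label{trivial}
\Big\|\sup_{1\le t\le2}|f_w(\cdot-t\Gamma(w))|\Big\|_q\lc\la^n\|f_w\|_q.
\end{equation}
By H\"older's inequality, the set where $\psi(w)\le\la^{-2n}$ therefore contributes $O(\|\mathbf f\|)$ to $\|\cN\mathbf f\|_q$. We split the rest of $\supp\psi$ according to the dyadic size of $\psi$, and into cubes of side $r_0$. We also decompose $f_w$ dyadically in $|\xi|$.

Next choose a partition of unity $\{\beta_b\}$ on $\F_l$ in which $\beta_b$ is a normalized bump function supported in $\{|z-b|\le E^{-1}\max(1,|b|)\}$. Only $O(E^2\log\la)$ of these meet the region $|z|\lc\la$. Apply the multipliers $\prod_{l}\prod_{i=1}^J\beta_{b_{l,i}}(c_{l,i}(w_l,\xi))$ to $f_w$.

In this way $\mathbf f$ is written as a sum of $\lessapprox1$ families, each of norm $\lc\|\mathbf f\|$. Each of them, again called $\mathbf f$, has the following properties, for some cube $Q$ of side $r_0$, some $s\ge\la^{-2n}$, some $R\in[1,2\la]$ and some numbers $b_{l,i}\in\F_l$ of size $O(\la)$.
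\begin{enumerate}
\item[(a)] $f_w=0$ unless $w\in Q$ and $s/2<\psi(w)\le s$.
\item[(b)] On the spectrum of $f_w$ we have $|\xi|\le2R$, and $|\xi|\ge R/2$ if $R>1$.
\item[(c)] On the spectrum of $f_w$, for $1\le l\le k$ and $1\le i\le J$,
\[
|c_{l,i}(w_l,\xi)-b_{l,i}|\le E^{-1}\max(1,|b_{l,i}|).
\]
\end{enumerate}
We fix one such family, and assume that it is not zero.

\subsection{\it Scales}
A \emph{scale} is a number $r=r_0K^{-\nu}$, $\nu=0,1,\dots$. Put
\[
\Theta_l(r)=\max_{1\le i\le J}|b_{l,i}|r^i,\qquad \Theta_l^+(r)=\max\{1,\Theta_l(r)\}.
\]
Let $\ur_l$ be the largest scale with $\Theta_l(\ur_l)\le1$. Since $\ur_l\gtrsim(\la K)^{-1}$, the number of scales $r\geq\ur_l$ is bounded in terms of $\eps$.

We call a scale $r>\ur_l$ \emph{regular of type $j$} for the variable $l$ if
\begin{equation}\label{regular}
|b_{l,j}|r^j\ge E\qquad\text{and}\qquad
|b_{l,i}|r^i\le E^{-1}|b_{l,j}|r^j\quad\text{for all }i\ne j.
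\end{equation}
At an irregular scale either $1<\Theta_l(r)<E$, or the ratio of two of the terms $|b_{l,i}|r^i$ lies in $(E^{-1},1]$. Each of these quantities changes by a factor at least $K$ from one scale to the next. So there are at most $J^3$ irregular scales for each variable.

Let $r_l^*$ be the largest scale $r>\ur_l$ at which the maximum defining $\Theta_l(r)$ is attained for some $i\le d_lh$. If there is none, put $r_l^*=\ur_l$. The maximizing index cannot increase as $r$ decreases. So regular scales $r>r_l^*$ have type $j>d_lh$, and regular scales $r\le r_l^*$ have type $j\le d_lh$. We renumber the variables so that
\begin{equation}\label{Thetastar}
\Theta^*:=\max_l\Theta_l^+(r_l^*)=\Theta_k^+(r_k^*).
\end{equation}

We now subdivide $Q=\prod Q_l$. In each step we cut one factor into $K^{d_l}$ equal cubes. We first subdivide $Q_1$ down to side $\ur_1$, then $Q_2$ down to side $\ur_2$, and so on, ending with $Q_k$. This produces a tree. Its \emph{nodes} are products $v=\prod v_l$ of cubes, and its leaves $\theta$ have volume $|\theta|=\prod\ur_l^{\,d_l}$. We label a step by $(l,r)$ if it cuts the $l$-th factor and that factor has side $r$. The center of $v$ is denoted by $w_v$.

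For a node $v$ let $\cC_v$ be the set of all $\xi$ with $|\xi|\le R$ such that
\[
\osc_I(\xi\cdot\Phi_l)\le\Theta_l^+(\operatorname{side}I)
\]
for every $l$ and every cube $I\supset v_l$ in the subdivision of $Q_l$, including $I=v_l$. Put
\[
\cF_v=\Big\{(\xi,\tau):\ \xi\in\cC_v,\ \ |\tau+\xi\cdot\Gamma(w_v)|\le\sum_l\Theta_l^+(\operatorname{side}v_l)\Big\}.
\]
These are symmetric convex bodies. Directly from the definitions, for a leaf $\theta\subset v$,
\begin{equation}\label{nested}
(\xi,-\xi\cdot\Gamma(w_\theta))\in\cF_v\qquad\text{for all }\xi\in\cC_\theta.
\end{equation}
By (b), (c) and \eqref{taylor}, the spectrum of $f_w$ lies in $C\cC_\theta$ when $w\in\theta$. Finally, let $\Omega_v$ be the closure of the set
\[
\{(\xi,\tau):\ \xi\in\supp\widehat{f_w}\ \text{ and }\ |\tau+\xi\cdot\Gamma(w)|\le1\ \text{ for some }w\in v\}.
\]

\subsection{\it One step}
Define
\[
\gamma(l,r)=\begin{cases}
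d_lh&\text{if $r$ is regular and } r>r_l^*,\\
j&\text{if $l=k$, $r$ is regular of type $j$, and } r\le r_k^*,\\
0&\text{otherwise,}
\end{cases}
\]
and put $D(l,r)=K^{d_lh-\gamma(l,r)+\eps}$.

\begin{proposition}\label{onestep}
Suppose that the node $v$ is cut in step $(l,r)$. For each child $v'$ of $v$ let $G_{v'}\in L^{2h}(\R^{n+1})$ have spectrum in $\Omega_{v'}+E^{-1}\cF_v$. Then
\[
\Big\|\sum_{v'}G_{v'}\Big\|_{2h}^{2h}\lc D(l,r)\Big(\sum_{v'}\|G_{v'}\|_{2h}^2\Big)^h.
\]
\end{proposition}

\begin{proof}
If $\gamma(l,r)=0$, this is the Cauchy--Schwarz inequality. So let $r$ be regular of type $j$. Put $B=b_{l,j}r^j$, so that $|B|=\Theta_l(r)\ge E$. Let $u_0$ be the center of $v_l$, and define the real linear functionals
\[
\ell_i(\xi,\tau)=B^{-1}r^ic_{l,i}(u_0,\xi)\quad(1\le i\le j),\qquad
\ell_0(\xi,\tau)=B^{-1}(\tau+\xi\cdot\Gamma(w_v)).
\]

Let $w\in v'$ and $\xi\in\supp\widehat{f_w}$, and put $z_w=(w_l-u_0)/r$. By (c) and \eqref{regular}, the quantity $B^{-1}r^ic_{l,i}(w_l,\xi)$ equals $1+O(E^{-1})$ for $i=j$, and is $O(E^{-1})$ for the other $i\in[1,J]$. Hence \eqref{taylor} gives
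\begin{align}
\ell_i(\xi,\tau)&=\binom ji(-z_w)^{j-i}+O(E^{-1}),\qquad1\le i\le j,\label{elli}\\
\xi\cdot(\Phi_l(u_0)-\Phi_l(w_l))&=B\big((-z_w)^j+O(E^{-1})\big).\label{value}
\end{align}
If $l=k$, then the other factors of $v$ already have side $\ur_{l'}$, and $\xi\cdot\Phi_{l'}$ varies by $O(1)$ on them. So if also $|\tau+\xi\cdot\Gamma(w)|\le1$, then \eqref{value} yields
\begin{equation}\label{ell0}
\tau+\xi\cdot\Gamma(w_v)=\re\big(B(-z_w)^j\big)+O(|B|E^{-1}).
\end{equation}

On $\cF_v$ we have $\ell_i=O(1)$ for $1\le i\le j$. This follows from the oscillation bound on $v_l$, from \eqref{taylor}, and from the equivalence of norms on polynomials of degree $J$. If $l=k$, then also $\ell_0=O(1)$ on $\cF_v$. Thus \eqref{elli}, and for $l=k$ also \eqref{ell0}, remain valid after adding an element of $E^{-1}\cF_v$ to $(\xi,\tau)$.

Let $z_{v'}$ be the value of $z_w$ at the center of $v'$. These points are $K^{-1}$-separated, and $|z_w-z_{v'}|\le K^{-1}$. For $g\le J$ we have $E^{-1}\le K^{-g}$. So every monic polynomial within $O(E^{-1})$ of $(u-z_w)^g$ lies in $\cU(z_{v'},K^{-1})$, if $C_1$ is large. We now apply Lemma \ref{modeldec} with $\delta=K^{-1}$, in three ways.

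\emph{Case 1: $r>r_l^*$; or $l=k$, $r\le r_k^*$, $\F_k=\C$ and $j\ge2$.} Take $g=j-1$ and
\[
\Lambda=u^{j-1}+\frac1j\sum_{i=1}^{j-1}i\,\ell_i\,u^{i-1}.
\]
By \eqref{elli}, $\Lambda=(u-z_w)^{j-1}+O(E^{-1})$ on the spectrum of $G_{v'}$. It remains to check that $d_l\min\{h,G\}\ge\gamma(l,r)$. If $r>r_l^*$ and $\F_l=\R$, then $j>h\ge2$, so $G=j(j-1)/2\ge j>h$. If $r>r_l^*$ and $\F_l=\C$, then $j>2h$, so $G=j-1>h$. In the remaining case $2\le j\le2h$, so $2\min\{h,j-1\}\ge j$.

\emph{Case 2: $l=k$, $r\le r_k^*$ and $\F_k=\R$.} Take $g=j$ and $\Lambda=u^j+\sum_{i=0}^{j-1}\ell_iu^i$. By \eqref{elli} and \eqref{ell0}, $\Lambda=(u-z_w)^j+O(E^{-1})$ on the spectrum of $G_{v'}$. Here $j\le h$, so $\min\{h,j(j+1)/2\}\ge j$.

\emph{Case 3: $l=k$, $r\le r_k^*$, $\F_k=\C$ and $j=1$.} Group the $K^2$ children into $O(K)$ strips, according to the multiple of $K^{-1}$ nearest to $\re(Bz_{v'}/|B|)$. Each strip contains $O(K)$ children. By \eqref{ell0}, we may apply Lemma \ref{modeldec} to the strips, with $\F=\R$, $g=1$ and $\Lambda=u+|B|^{-1}(\tau+\xi\cdot\Gamma(w_v))$. This costs $K^{h-1+\eps}$. The Cauchy--Schwarz inequality within the strips costs $K^h$. The product is $K^{2h-1+\eps}$, as required.
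\end{proof}

\subsection{\it The total cost}
The next lemma is the only place in the proof of Theorem \ref{nik} where $(B_h)$ is used.

\begin{lemma}\label{cost}
Let $D$ be the product of the numbers $D(l,r)$ over all steps $(l,r)$. Then $(s|\theta|)^hD\lessapprox R^{-1}$.
\end{lemma}

\begin{proof}
Put $V=\prod_l(r_l^*)^{d_l}$. The product of the factors $K^{d_lh}$ is $(r_0^d/|\theta|)^h$, and the product of the factors $K^\eps$ is $\lessapprox1$.

There are at most $kJ^3$ irregular steps. So the product of $K^{-\gamma(l,r)}$ over the steps with $r>r_l^*$ is $\lessapprox(V/r_0^d)^h$.

Now consider the steps $(k,r)$ with $r\le r_k^*$. The ratio $\Theta_k(r)/\Theta_k(r/K)$ is at most $K^j$ at a regular scale of type $j$, and at most $K^J$ at any scale. These ratios telescope, and $\Theta_k(\ur_k)\le1$. By \eqref{Thetastar}, the product of $K^{-\gamma(k,r)}$ over these steps is $\lessapprox1/\Theta^*$. Altogether,
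\begin{equation}\label{Dbound}
D\lessapprox(V/|\theta|)^h/\Theta^*.
\end{equation}

It suffices to show that $(sV)^h\lc\Theta^*/R$. This is trivial if $R=1$. Otherwise choose $w$ with $f_w\ne0$, and $\xi\in\supp\widehat{f_w}$. Let $P$ be the box with center $w$ and radii $r_l^*$. By (c) and \eqref{taylor}, $\osc_P(\xi\cdot\Gamma)\lc\Theta^*$.

On $P$ the function $\psi\geq0$ differs from its Taylor polynomial of degree $J$ at $w$ by $O(r_0^{J+1})=O(\la^{-2n-1})$. On the other hand $\psi(w)>s/2\ge\la^{-2n}/2$. The equivalence of the $L^1$ and $L^\infty$ norms on polynomials gives $\int_P\psi\gtrsim sV$. Now (b) and \eqref{box} yield $sV\lc(\Theta^*/R)^{1/h}$.
\end{proof}

\section{The Nikodym estimate}\label{iteration}

\subsection{\it Weights}
For a symmetric convex body $\cC$ in frequency space put $|y|_\cC=\sup_{\xi\in\cC}|\xi\cdot y|$. For $\cC\subset\R^n$ choose a function $\omega_\cC$ with integral $1$ and spectrum in $\cC$, such that
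\[
\omega_\cC(y)\approx|\cC|(1+|y|_\cC)^{-n-1}.
\]
For the unit ball one can take a multiple of $(1+|y|)^{-n-1}*|\varphi|^2$, where $\varphi$ is a Schwartz function with small spectrum. The general case follows from John's theorem. We have
\begin{equation}\label{temperate}
\omega_\cC(y+y')\lc(1+|y'|_\cC)^{n+1}\omega_\cC(y).
\end{equation}
If $f$ has spectrum in $A\cC$ with $A\ge1$, the reproducing formula gives
\begin{equation}\label{reproduce}
|f|\lc A^n\,\omega_\cC*|f|.
\end{equation}

Let $\mathbf f$ be the family fixed in \S\ref{freezing}. Let $\eta$ be a Schwartz function with $|\eta|\ge1$ on $[1,2]$ and spectrum in $[-1,1]$. For a leaf $\theta$ and $w\in\theta$ put $\tilde f_w=\omega_{\cC_\theta/E}*|f_w|$, and define
\begin{align*}
F_\theta(x,t)&=\eta(t)\int_\theta f_w(x-t\Gamma(w))\psi(w)\,dw,\\
a_\theta(x,t)&=\int_\theta\tilde f_w(x-t\Gamma(w_\theta))\psi(w)\,dw.
\end{align*}
We discard the leaves on which $\mathbf f$ vanishes almost everywhere, so that $a_\theta>0$. For a node $v$ put
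\[
F_v=\sum_{\theta\subset v}F_\theta,\qquad
a_v=\sum_{\theta\subset v}a_\theta,\qquad
I_v=\int_{\R^{n+1}}|F_v|^{2h}a_v^{1-h}\,dx\,dt.
\]
The spectrum of $F_v$ lies in $\Omega_v$. By \eqref{nested} and \eqref{temperate}, for all $X,X'\in\R^{n+1}$ and $\theta\subset v$,
\begin{equation}\label{slow}
a_\theta(X+X')\lc(1+|X'|_{\cF_v/E})^{n+1}a_\theta(X).
\end{equation}
For $w\in\theta$ we have $|\Gamma(w)-\Gamma(w_\theta)|_{\cC_\theta}\le k$. By \eqref{temperate}, it follows that $\tilde f_w(x-t\Gamma(w))$ and $\tilde f_w(x-t\Gamma(w_\theta))$ agree up to a factor $C(1+|t|)^{n+1}$. Together with \eqref{reproduce} this gives
\begin{align}
|F_\theta(x,t)|&\lessapprox(1+|t|)^{-1}a_\theta(x,t),\label{leaf}\\
\sup_{1\le t\le2}a_Q(x,t)&\lc\cN\tilde{\mathbf f}(x).\label{majorant}
\end{align}

\subsection{\it Iteration}

\begin{proposition}\label{weighted}
$I_Q\lessapprox R^{-1}\|\mathbf f\|^q$.
\end{proposition}

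\begin{proof}
Let $v$ be cut in step $(l,r)$. We first show that
\begin{equation}\label{Istep}
I_v\lc D(l,r)\sum_{v'}I_{v'},
\end{equation}
where $v'$ runs over the children of $v$.

Put $\cB=\cF_v/E$. Choose $\varphi$ with spectrum in $\cB$ such that $|\varphi(X)|\lc_N(1+|X|_\cB)^{-N}$ for all $N$, and $|\varphi(X)|\ge1$ when $|X|_\cB$ is smaller than a fixed constant. For $X_0\in\R^{n+1}$ put $G_{v'}=F_{v'}\varphi(\cdot-X_0)$. Proposition \ref{onestep} and H\"older's inequality give
\begin{align*}
\|F_v\varphi(\cdot-X_0)\|_{2h}^{2h}
&\lc D(l,r)\Big(\sum_{v'}\|G_{v'}\|_{2h}^2\Big)^h\\
&\le D(l,r)\,a_v(X_0)^{h-1}\sum_{v'}a_{v'}(X_0)^{1-h}\|G_{v'}\|_{2h}^{2h}.
\end{align*}
Divide by $a_v(X_0)^{h-1}$ and integrate in $X_0$. By \eqref{slow}, for $a=a_v$ and for $a=a_{v'}$,
\[
\int|\varphi(X-X_0)|^{2h}a(X_0)^{1-h}\,dX_0\approx|\cB|^{-1}a(X)^{1-h}.
\]
This proves \eqref{Istep}.

The number of steps is bounded in terms of $\eps$. So iterating \eqref{Istep} yields $I_Q\lc D\sum_\theta I_\theta$. By \eqref{leaf}, Young's inequality, (a) and H\"older's inequality,
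\[
I_\theta\lessapprox\Big(\int_\theta\|f_w\|_q\,\psi(w)\,dw\Big)^{h+1}
\le(s|\theta|)^h\int_\theta\|f_w\|_q^q\,\psi(w)\,dw.
\]
Sum over $\theta$ and apply Lemma \ref{cost}.
\end{proof}

\subsection{\it Proof of Theorem \ref{nik}}
Let $\mathfrak N$ be the best constant in the inequality $\|\cN\mathbf f\|_q\le\mathfrak N\|\mathbf f\|$, for all families with spectra in $\{|\xi|\le\la\}$. It is finite by \eqref{trivial}.

Consider one of the families of \S\ref{freezing}, and write $F=F_Q$, $a=a_Q$. For fixed $x$ the function $t\mapsto F(x,t)$ has spectrum in $\{|\tau|\lc R\}$. Hence, for all $N$,
\[
|F(x,t)|^{2h}\lc_NR\int|F(x,t')|^{2h}(1+R|t-t'|)^{-N}\,dt'.
\]
Since $\cC_\theta\subset\{|\xi|\le R\}$, \eqref{temperate} gives $a(x,t')\lc(1+R|t-t'|)^{n+1}a(x,t)$. Combining these two facts with Proposition \ref{weighted}, we obtain
\begin{equation}\label{sup}
\int\sup_t\big(|F(x,t)|^{2h}a(x,t)^{1-h}\big)\,dx\lc RI_Q\lessapprox\|\mathbf f\|^q.
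\end{equation}

The functions $\tilde f_w$ have spectrum in $\{|\xi|\le R/E\}\subset\{|\xi|\le\la\}$, and $\|\tilde{\mathbf f}\|\le\|\mathbf f\|$. So \eqref{majorant} and the definition of $\mathfrak N$ give
\begin{equation}\label{apriori}
\int\sup_{1\le t\le2}a(x,t)^q\,dx\lc\mathfrak N^q\|\mathbf f\|^q.
\end{equation}
Now
\[
|F|^{q}=\big(|F|^{2h}a^{1-h}\big)^{\frac{h+1}{2h}}\big(a^{q}\big)^{\frac{h-1}{2h}},
\]
and the two outer exponents add up to $1$. By H\"older's inequality, \eqref{sup} and \eqref{apriori},
\[
\|\cN\mathbf f\|_q\lessapprox\mathfrak N^{\frac{h-1}{2h}}\|\mathbf f\|.
\]

Summing over the $\lessapprox1$ families, and adding the term discarded in \S\ref{freezing}, we get $\mathfrak N\lessapprox1+\mathfrak N^{(h-1)/(2h)}$. Since $\mathfrak N<\infty$ and $(h-1)/(2h)<1/2$, it follows that $\mathfrak N\lessapprox1$. As $\eps$ is arbitrary, the theorem follows. \qed

\section{Further remarks}\label{remarks}

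When $h_\psi<2$, Theorem \ref{contact} gives only $p>2$, and we do not determine the sharp range. This leaves open, for example, the sharp range for nondegenerate holomorphic curves in $\C^3$.

The form \eqref{Gamma} enters the proof in two ways. First, the sets on which $\xi\cdot\Gamma$ is stationary are covered by boxes in fixed coordinates. This gives the multipliers of Lemma \ref{stationary}, whose kernels have small $L^1$ norm. Second, the variables can be decoupled one after another.

For a general manifold the stationary sets may be thin curved regions whose shape depends on $\xi$, and neither step carries over as it stands. Whether \eqref{decay} with $\rho<1/2$ implies boundedness for all $p>1/\rho$ in that generality, even for hypersurfaces, is not decided here.

\begin{thebibliography}{99}

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman, A. Seeger, \emph{Sharp $L^p$ bounds for the helical maximal function}, Amer. J. Math. 147 (2025).

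\bibitem{B} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{BDG} J. Bourgain, C. Demeter, L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.

\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang, P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

\bibitem{GGW} S. Gan, S. Guo, H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Cambridge J. Math. 12 (2024).

\bibitem{GMO} S. Gan, D. Maldague, C. Oh, \emph{Sharp local smoothing estimates for curve averages}, arXiv:2507.09696.

\bibitem{GOS} S. Gan, C. Oh, J. Shin, \emph{Sharp helical maximal estimates in all dimensions}, arXiv:2610.37250.

\bibitem{GGPRY} P. Gressman, S. Guo, L. Pierce, J. Roos, P.-L. Yung, \emph{Reversing a philosophy: from counting to square functions and decoupling}, J. Geom. Anal. 31 (2021), 7075--7095.

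\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung, P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021), 1983--1998.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou, H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020), 779--830.

\bibitem{HK} S. Ham, H. Ko, \emph{Local smoothing and maximal estimates for average over surfaces of codimension 2 in $\R^4$}, arXiv:2507.22695.

\bibitem{IKM} I. Ikromov, M. Kempe, D. M\"uller, \emph{Estimates for maximal functions associated with hypersurfaces in $\R^3$ and related problems of harmonic analysis}, Acta Math. 204 (2010), 151--271.

\bibitem{I} A. Iosevich, \emph{Maximal operators associated to families of flat curves in the plane}, Duke Math. J. 76 (1994), 633--644.

\bibitem{IS} A. Iosevich, E. Sawyer, \emph{Maximal averages over surfaces}, Adv. Math. 132 (1997), 46--119.

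\bibitem{KLO} H. Ko, S. Lee, S. Oh, \emph{Maximal estimates for averages over space curves}, Invent. Math. 228 (2022), 991--1035.

\bibitem{Oh} S. Oh, \emph{Maximal estimates for averages over degenerate hypersurfaces}, arXiv:2501.00858.

\bibitem{PS} M. Pramanik, A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.

\bibitem{RS} Q. I. Rahman, G. Schmeisser, \emph{Analytic theory of polynomials}, Oxford University Press, 2002.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. 53 (1986), 395--404.

\bibitem{Sch} R. Schippa, \emph{Decoupling for complex curves and improved decoupling for the cubic moment curve}, arXiv:2302.10884.

\end{thebibliography}

\end{document}
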